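\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\N{\mathbf{N}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Green--Walker theorem on GCDs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Green and Walker that
$|A||B| \ll_\eps \delta^{-2-\eps} XY/D^2$ whenever a proportion $\delta$ of the
pairs from $A \subset [X,2X]$ and $B \subset [Y,2Y]$ have greatest common divisor
at least $D$. Their explicit constant is recovered. Positivity of the kernel
$\gcd(a,b)^s$ reduces the problem to a single set, and their concentration lemma
can then be replaced by cutting that set in two at a median.
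\end{abstract}

\maketitle

\section{Introduction and proof strategy}

Let $\eps \in (0,1)$ be given, and put $s := 2/(2+\eps)$, so that
$\frac23 < s < 1$. Let $p_0$ be any number large enough that
\begin{equation}\label{threshold}
\sum_{p > p_0} \Big(\frac{K}{p}\Big)^{2-s} \leq \frac16,
\qquad \text{where } K := \Big(\frac{2}{1 - 2^{s-1}}\Big)^{2/s}.
\end{equation}
This is possible because $2 - s > 1$. Call the primes $p \leq p_0$ \emph{small},
and let $w(S)$ be the number of small primes that divide at least one member of
the set $S$.

The purpose of this note is to reprove the following result
\cite[Theorem 1.1]{gw}.

\begin{theorem}[Green--Walker]\label{main}
Let $1 \leq D \leq \min(X,Y)$ and $0 < \delta \leq 1$. If $A \subset [X,2X]$ and
$B \subset [Y,2Y]$ are sets of integers, and at least $\delta|A||B|$ of the pairs
$(a,b) \in A \times B$ satisfy $\gcd(a,b) \geq D$, then
\[ |A||B| \leq 1000^{1 + w(A \cup B)}\, \delta^{-2-\eps}\, \frac{XY}{D^2}. \]
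\end{theorem}

Some comments on the statement and on earlier work are in order.

\emph{1.} This is the precise form of the theorem, with $p_0$ any sufficiently
large threshold depending on $\eps$, as in \cite{gw}. The form in the abstract
follows because $w(A \cup B) \leq p_0$.

\emph{2.} The proof in \cite{gw} builds on work of Koukoulopoulos and Maynard
\cite{km}. It takes a counterexample involving as few primes as possible, applies
a concentration lemma for measures on $\mathbf{Z}^2$ (proved by dividing
$\mathbf{Z}^2$ into six regions), and ends with an averaging argument in a
bipartite graph. Hauke, Vazquez Saez and Walker \cite{hvw} adapted this scheme to
the Duffin--Schaeffer conjecture, and Gou \cite{gou} adapted it to three or more
sets. Gou also has a more elementary argument giving
$|A||B| \ll_\eps \delta^{-2}XY/D^{2-\eps}$, but the loss of $D^\eps$ means that
this does not imply Theorem \ref{main}.

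\emph{3.} In the proof below, $\delta$, $D$, the second set and the graph are all
removed at the outset by the Cauchy--Schwarz inequality. There is no induction on
the set of primes, and the concentration lemma is replaced by the single
inequality \eqref{split}. No outside result is needed.

\emph{4.} Several ideas are borrowed. From \cite{km,gw} we take the plan of
passing to an extremal configuration, showing that each $p$-adic valuation is
nearly constant on it, and summing the errors over $p$. Splitting according to
divisibility by a prime is a basic step of \cite{km}, and Proposition \ref{count}
is a variant of \cite[Lemma 4.1]{gw}. The factorisation \eqref{smith} is classical
and goes back to Smith \cite{smith}. For earlier uses of GCD sums in the
Duffin--Schaeffer problem, see \cite{ais}.\vspace*{10pt}

\emph{Notation.} All sets of integers are finite subsets of
$\N = \{1,2,\dots\}$. The letter $p$ denotes a prime and $v_p$ the $p$-adic
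valuation. We set
\[ \langle A, B \rangle := \sum_{a \in A} \sum_{b \in B} \gcd(a,b)^s,
\qquad \|A\| := \langle A, A\rangle^{1/2}. \]

\emph{Strategy.} The function $J(d) := d^s \prod_{p \mid d}(1 - p^{-s})$ is
positive, and $\sum_{d \mid n} J(d) = n^s$, as one checks on prime powers. Hence
\begin{equation}\label{smith}
\langle A, B\rangle
= \sum_{d} J(d)\, \#\{a \in A : d \mid a\}\, \#\{b \in B : d \mid b\}
\leq \|A\| \|B\|
\end{equation}
by Cauchy--Schwarz. It is therefore enough to estimate the GCD sum of one set.

\begin{theorem}\label{gcdsum}
If $A \subset [1,X]$, then $\|A\|^2 \leq 6 \cdot 9^{w(A)} X^s |A|^{2-s}$.
\end{theorem}

Indeed, let $A$ and $B$ be as in Theorem \ref{main} and non-empty, and write
$w = w(A \cup B)$. Then \eqref{smith} and Theorem \ref{gcdsum} give
\[ \delta |A||B| D^s \leq \langle A, B\rangle \leq \|A\|\|B\|
\leq 6 \cdot 9^{w} (4XY)^{s/2} (|A||B|)^{1 - s/2}. \]
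Rearranging, and raising to the power $2/s = 2 + \eps < 3$, we obtain
\[ |A||B| \leq 864 \cdot 729^{w}\, \delta^{-2-\eps} XY/D^2, \]
which implies Theorem \ref{main}.

Theorem \ref{gcdsum} comes from two propositions. Say that a set $A$ is
\emph{flat} if $v_p$ is constant on $A$ for every small $p$. Say that $A$ is
\emph{extremal} if it is non-empty and
\begin{equation}\label{extremal}
\|E\|^2 \leq (|E|/|A|)^{2-s} \|A\|^2 \qquad \text{for all } E \subset A.
\end{equation}
The first proposition bounds the double sum $\|A\|^2$ in terms of a single sum,
and the second bounds the single sum.

\begin{proposition}\label{centre}
If $A$ is flat and extremal, then there is $N \in \N$ such that
\[ \|A\|^2 \leq \frac32 N^{-s} \Big( \sum_{a \in A} \gcd(a,N)^s \Big)^2. \]
\end{proposition}

\begin{proposition}\label{count}
If $A \subset [1,X]$ and $N \in \N$, then
\[ \sum_{a \in A} \gcd(a,N)^s \leq 2 (XN)^{s/2} |A|^{1 - s/2}. \]
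\end{proposition}

\section{Sets separated by a prime}

We can improve on \eqref{smith} when one set is more divisible by $p$ than the
other.

\begin{lemma}\label{sep}
Let $k \geq 0$ be an integer, and suppose that $v_p(b) \geq v_p(a) + k$ for all
$a \in A$ and $b \in B$. Then $\langle A, B\rangle \leq p^{-ks/2}\|A\|\|B\|$.
\end{lemma}

\begin{proof}
We may assume that $A$ is non-empty, so that $B' := \{b/p^k : b \in B\}$ consists
of integers. The hypothesis gives $\gcd(a,b) = \gcd(a, b/p^k)$ for $a \in A$ and
$b \in B$. Thus
$\langle A,B\rangle = \langle A,B'\rangle \leq \|A\|\|B'\|
= p^{-ks/2}\|A\|\|B\|$.
\end{proof}

For the small primes we need only a crude consequence. Let $A$ be any set and $p$
any prime, and put $A_i := \{a \in A : v_p(a) = i\}$. Since
$p^{-s/2} \leq 2^{-1/3} \leq \frac45$, the lemma gives
\begin{equation}\label{nine}
\|A\|^2 = \sum_{i,j} \langle A_i, A_j\rangle
\leq \sum_{i,j} \Big(\frac45\Big)^{|i-j|}\, \frac{\|A_i\|^2 + \|A_j\|^2}{2}
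\leq 9 \sum_i \|A_i\|^2.
\end{equation}

\section{Properties of an extremal set}\label{sec-extremal}

Here we prove Proposition \ref{centre}. For each prime $p$, let $k_p$ be a median
of the values taken by $v_p$ on $A$. That is, choose one of these values so that
both of the sets
\[ E_p^- := \{a \in A : v_p(a) < k_p\}, \qquad
   E_p^+ := \{a \in A : v_p(a) > k_p\} \]
have size at most $|A|/2$. As $A$ is flat, these sets are empty when $p$ is small.
Put $N := \prod_p p^{k_p}$, which is a finite product.

Let $E$ be either of $E_p^{\pm}$, and write $\eta := |E|/|A| \leq \frac12$. We
have
\[ \|A\|^2 = \|A \setminus E\|^2 + \|E\|^2 + 2\langle E, A \setminus E\rangle. \]
Lemma \ref{sep} with $k = 1$ applies to $E$ and $A \setminus E$, in one order or
the other. Using it together with \eqref{extremal}, and dividing by $\|A\|^2$, we
get
\begin{equation}\label{split}
1 \leq (1-\eta)^{2-s} + \eta^{2-s} + 2p^{-s/2}\eta^{1-s/2}.
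\end{equation}
The first two terms on the right are at most $1 - \eta$ and $2^{s-1}\eta$
respectively. So $(1 - 2^{s-1})\eta \leq 2p^{-s/2}\eta^{1-s/2}$, which says that
$\eta \leq K/p$. By \eqref{extremal} and \eqref{threshold}, it follows that
\begin{equation}\label{bad}
\sum_{p} \big( \|E_p^-\|^2 + \|E_p^+\|^2 \big)
\leq 2\sum_{p > p_0} \Big(\frac Kp\Big)^{2-s} \|A\|^2 \leq \frac13 \|A\|^2.
\end{equation}

Call a pair $(a,b) \in A \times A$ \emph{bad} if one of the sets $E_p^{\pm}$
contains both $a$ and $b$. By \eqref{bad}, the bad pairs contribute at most one
third of the sum $\|A\|^2$. For any other pair, $k_p$ lies between $v_p(a)$ and
$v_p(b)$ (possibly with equality) for every $p$. When $i \leq k \leq j$ we have
$\min(i,j) + k = \min(i,k) + \min(j,k)$, so such a pair satisfies
\begin{equation}\label{factor}
\gcd(a,b)\, N = \gcd(a,N) \gcd(b,N).
\end{equation}
Therefore
$\frac23 \|A\|^2 \leq N^{-s} \big(\sum_{a \in A} \gcd(a,N)^s\big)^2$,
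and Proposition \ref{centre} is proved.

\section{Completing the proof}\label{sec-finish}

\begin{proof}[Proof of Proposition \ref{count}]
List $A$ as $a_1, \dots, a_n$ in such a way that $g_j := \gcd(a_j,N)$ is
non-increasing. In lowest terms, the $j$ distinct fractions $a_1/N, \dots, a_j/N$
have numerators at most $X/g_j$ and denominators at most $N/g_j$. Hence
$j \leq XN/g_j^2$, and
\[ \sum_{j \leq n} g_j^s \leq (XN)^{s/2} \sum_{j \leq n} j^{-s/2}
\leq (XN)^{s/2}\, \frac{n^{1-s/2}}{1 - s/2} \leq 2(XN)^{s/2} n^{1-s/2}.
\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gcdsum}]
Suppose first that $A$ is flat and non-empty. Among its non-empty subsets, choose
$A^*$ to maximise $\|A^*\|^2/|A^*|^{2-s}$. Then $A^*$ is flat and extremal, so
Propositions \ref{centre} and \ref{count} yield
\[ \frac{\|A\|^2}{|A|^{2-s}} \leq \frac{\|A^*\|^2}{|A^*|^{2-s}}
\leq \frac32 N^{-s} \cdot 4 (XN)^s = 6X^s. \]
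For general $A$, apply \eqref{nine} with each of the $w(A)$ small primes that
divide a member of $A$, one after another. This partitions $A$ into flat sets
$F$, and
\[ \|A\|^2 \leq 9^{w(A)} \sum_F \|F\|^2
\leq 6 \cdot 9^{w(A)} X^s \sum_F |F|^{2-s}
\leq 6 \cdot 9^{w(A)} X^s |A|^{2-s}. \qedhere \]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The square-free case}

Green and Walker have a second theorem \cite[Theorem 5.1]{gw}, in which the
integers are square-free but unrestricted in size. The same argument proves it.
Write $\kappa(a,b) := (\gcd(a,b)^2/ab)^{s/2}$.

\begin{theorem}\label{sqfree}
For every set $A$ of square-free integers,
\[ \sum_{a,b \in A} \kappa(a,b) \leq 6 \cdot 9^{w(A)} |A|^{2-s}. \]
Consequently, if $A$ and $B$ are sets of square-free integers and
$ab/\gcd(a,b)^2 \leq Q$ for at least $\delta|A||B|$ pairs $(a,b) \in A \times B$,
then
\[ |A||B| \leq 216 \cdot 729^{w(A \cup B)}\, \delta^{-2-\eps} Q. \]
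\end{theorem}

\begin{proof}
Redefine $\langle A, B\rangle$ using $\kappa(a,b)$ in place of $\gcd(a,b)^s$. Then
\eqref{smith} holds with each element $a$ counted with weight $a^{-s/2}$. Lemma
\ref{sep} also holds, because now
$\langle A,B\rangle = p^{-ks/2}\langle A,B'\rangle$ and $\|B'\| = \|B\|$. So
\eqref{nine} and \eqref{bad} are unchanged, while \eqref{factor} reads
$\kappa(a,b) = \kappa(a,N)\kappa(b,N)$.

The integer $N$ of Section \ref{sec-extremal} is now square-free, so the positive
integers $aN/\gcd(a,N)^2$ with $a \in A$ are distinct. Thus a flat extremal set
satisfies
\[ \|A\|^2 \leq \frac32 \Big(\sum_{a \in A} \kappa(a,N)\Big)^2
\leq \frac32 \Big(\sum_{j \leq |A|} j^{-s/2}\Big)^2 \leq 6|A|^{2-s}. \]
The first assertion follows as in Section \ref{sec-finish}. The second follows
from it and the inequality $\delta|A||B|Q^{-s/2} \leq \|A\|\|B\|$.
\end{proof}

With H\"older's inequality to cover $\alpha \leq \frac13$, the first assertion
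shows that
\[ \sum_{a,b \in A} \frac{\gcd(a,b)^{2\alpha}}{(ab)^\alpha}
\ll_\alpha |A|^{2-2\alpha} \qquad (0 < \alpha < \tfrac12) \]
for every set $A$ of square-free integers. Bondarenko, Hilberdink and Seip
\cite{bhs} asked whether this holds, having shown that a power of $\log|A|$ is
needed for general sets. The bound is already implicit in
\cite[Theorem 5.1]{gw}, from which it follows by integrating over $Q$.

\end{document}
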